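\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sa}{\mathfrak{a}}
\newcommand{\sbb}{\mathfrak{b}}
\newcommand{\scc}{\mathfrak{c}}

\begin{document}
\title[An extremal property of the Ramanujan--Guinand formula]
{An extremal property of the Ramanujan--Guinand formula and a one-parameter family of universal optima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ramanujan--Guinand formula transforms the series
$\sum\sigma_{-z}(n)n^{z/2}K_{z/2}(2\pi n\alpha)$ under $\alpha\mapsto1/\alpha$.
We compare this series with all sums and integrals of the same Bessel function that have non-negative weights, arbitrary positive frequencies, and a transformation formula with the same leading term. For every $z\geq0$ the divisor series is strictly the smallest at each $\alpha\geq1$, and for $z\geq1$ it is strictly the smallest at each $\alpha>0$. This gives a continuous family of universal optima, of which the member $z=3$ comes from the $E_8$ lattice. We deduce that the Ramanujan--Guinand formula has exactly one non-negative solution if and only if $z\geq1$. Sharp extremal characterizations of $\zeta(s)\zeta(s-z)$ and of the Dedekind eta function follow. The proofs use the maximum principle and the topology of nodal domains, and need no machine computation.
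\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Series of the modified Bessel function
\begin{equation*}
K_\nu(x)=\int_0^\infty e^{-x\cosh t}\cosh(\nu t)\,dt\qquad(x>0)
\end{equation*}
are related to a product of two zeta functions as the theta series is related to one. Throughout the paper we fix $z\geq0$ and write
\begin{equation*}
\nu=\frac z2,\qquad \theta=\frac{1-z}{2},\qquad
\zeta^*(s)=\pi^{-s/2}\Gamma\left(\frac s2\right)\zeta(s),\qquad
\sigma_{-z}(n)=\sum_{d\mid n}d^{-z}.
\end{equation*}
The formula of Ramanujan \cite[p.~253]{lnb} and Guinand \cite{guinand} concerns the series
\begin{equation*}
S_z(\alpha):=4\sqrt\alpha\sum_{n=1}^\infty\sigma_{-z}(n)n^{z/2}K_{z/2}(2\pi n\alpha).
\end{equation*}
It states that for $\alpha>0$,
\begin{equation}\label{rg}
S_z(1/\alpha)-S_z(\alpha)=R_z(\alpha),
\end{equation}
where
\begin{equation}\label{rz}
R_z(\alpha):=\zeta^*(1+z)\left(\alpha^{1-\theta}-\alpha^{\theta-1}\right)
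+\zeta^*(z)\left(\alpha^{\theta}-\alpha^{-\theta}\right).
\end{equation}
At $z=0$ and $z=1$ one takes limits. With $\gamma$ denoting Euler's constant, these are
\begin{align*}
R_0(\alpha)&=(\alpha^{1/2}+\alpha^{-1/2})\log\alpha+(\gamma-\log4\pi)(\alpha^{1/2}-\alpha^{-1/2}),\\
R_1(\alpha)&=\tfrac{\pi}{6}(\alpha-\alpha^{-1})-\log\alpha .
\end{align*}
The first case is Koshliakov's formula and the second is the transformation of the logarithm of the Dedekind eta function. The history is told in \cite{bls}.

Dixit, Kesarwani and Moll \cite{dkm} inserted a further parameter into \eqref{rg} by means of a generalized Bessel function $K_{z,w}(x)$. They recall that \eqref{rg} expresses the modularity of the non-holomorphic Eisenstein series, and ask what modular object lies behind their generalization. Here we study the converse question for \eqref{rg} itself: how much of the arithmetic is forced by a transformation of this shape?

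If the frequencies $n$ are required to be integers, such questions are answered by the converse theorems of Hamburger \cite{hamburger}, Hecke \cite{hecke} and Maass \cite{maass}. For later developments see \cite{cf,kp,blz}. Integrality supplies the translation $\tau\mapsto\tau+1$, which together with the inversion generates the modular group. Arbitrary real frequencies were considered by Bochner and Chandrasekharan \cite{bc} and by Kahane and Mandelbrojt \cite{km} for Riemann's functional equation, where the theory of the Fourier transform on the line is available. We assume nothing about the frequencies, not even that they form a discrete set. Our only hypothesis besides the transformation is that the weights are non-negative.

For a non-negative Borel measure $\mu$ on $(0,\infty)$ put
\begin{equation*}
S_\mu(\alpha):=4\sqrt\alpha\int_0^\infty K_{z/2}(2\pi\alpha t)\,d\mu(t).
\end{equation*}
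Thus $S_z$ belongs to the measure $\mu_z:=\sum_{n\geq1}\sigma_{-z}(n)n^{z/2}\delta_n$. Let
\begin{equation*}
\ell(\alpha):=\frac{\alpha^\theta-\alpha^{-\theta}}{\theta}\quad(z\neq1),
\qquad \ell(\alpha):=2\log\alpha\quad(z=1).
\end{equation*}

\begin{definition}
A non-negative measure $\mu$ on $(0,\infty)$ is admissible with defect $\kappa\in\mathbb R$ if, for all $\alpha>0$, $S_\mu(\alpha)$ is finite and
\begin{equation}\label{adm}
S_\mu(1/\alpha)-S_\mu(\alpha)=R_z(\alpha)+\kappa\,\ell(\alpha).
\end{equation}
\end{definition}

In other words, we keep the leading term of \eqref{rz}, which fixes the density of $\mu$, and leave the second coefficient free. Admissible measures are plentiful. They form a convex set, and for each $q>1$ the function
\begin{equation*}
\frac{S_z(q\alpha)+S_z(\alpha/q)}{q^{1-\theta}+q^{\theta-1}}
\end{equation*}
comes from one of them. For $z=3$ we shall obtain one from every lattice of covolume $1$ in $\mathbb R^8$. Our main result says that the divisor series lies below all of its competitors.

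\begin{theorem}\label{main}
Let $z\geq0$, and let $\mu\neq\mu_z$ be admissible with defect $\kappa$.
\begin{enumerate}
\item[(i)] For every $\alpha\geq1$,
\begin{equation}\label{ineq}
\int_0^\infty K_{z/2}(2\pi\alpha t)\,d\mu(t)>
\sum_{n=1}^\infty\sigma_{-z}(n)n^{z/2}K_{z/2}(2\pi n\alpha).
\end{equation}
\item[(ii)] If $z\geq1$, then $\kappa>0$, and \eqref{ineq} holds for every $\alpha>0$.
\item[(iii)] If $0\leq z<1$, then \eqref{ineq} holds for every $\alpha>0$ if and only if $\kappa\geq0$.
\end{enumerate}
\end{theorem}

\textbf{Remark 1.} For $z\geq1$ we may integrate \eqref{ineq} against any non-negative measure in $\alpha$. Hence the single measure $\mu_z$ minimizes $\int p\,d\mu$ for every potential $p$ that is a mixture of dilates of $K_{z/2}$. When $z=1$, these are exactly the $p$ for which $\sqrt t\,p(t)$ is completely monotone and tends to $0$. This is the analogue, for self-reciprocal measures, of the universal optimality introduced by Cohn and Kumar \cite{ck}. In Euclidean space that property is known only in isolated dimensions. Its proof for the $E_8$ and Leech lattices by Cohn, Kumar, Miller, Radchenko and Viazovska \cite{ckmrv}, which followed Viazovska's solution of the packing problem in $\mathbb R^8$ \cite{viazovska}, rests on an interpolation formula and on inequalities verified by computer. Theorem \ref{main} gives an exact optimum for a continuum of parameters.

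Part (ii) contains a converse theorem in which integrality is part of the conclusion. Its range is best possible.

\begin{theorem}\label{unique}
Let $z\geq0$. The measure $\mu_z$ is the only non-negative solution of the Ramanujan--Guinand equation
\begin{equation*}
S_\mu(1/\alpha)-S_\mu(\alpha)=R_z(\alpha)\qquad(\alpha>0)
\end{equation*}
if and only if $z\geq1$. For $0\leq z<1$, every real number is the defect of an absolutely continuous admissible measure.
\end{theorem}

We next translate Theorem \ref{main} into a statement about general Dirichlet series.

\begin{theorem}\label{dirichlet}
Let $F(s)=\sum a_n\lambda_n^{-s}$ converge in some half-plane, where $a_n\geq0$ and $0<\lambda_1<\lambda_2<\cdots\to\infty$. Put
\begin{equation*}
G(s):=\pi^{-s}\Gamma\left(\frac{s+\nu}{2}\right)\Gamma\left(\frac{s-\nu}{2}\right)
\bigl(F(s)-\zeta(s+\nu)\zeta(s-\nu)\bigr).
\end{equation*}
Suppose that $(s-\nu)(s+\nu-1)G(s)$ extends to an entire function of finite order, that $G(s)=G(1-s)$, and that $G\not\equiv0$. If $z<1$, suppose also that the residue of $G$ at $s=1-\nu$ is non-negative. Then
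\begin{equation*}
F(s)-\zeta(s+\nu)\zeta(s-\nu)>0\qquad\text{for all real } s>\max(\nu,1-\nu).
\end{equation*}
If $z\geq1$, then $G$ has a pole at $s=\nu$.
\end{theorem}

Thus, for $z\geq1$, the product $\zeta(s+\nu)\zeta(s-\nu)$ is the smallest series with non-negative coefficients that has its functional equation, its possible poles and its leading residue. For $z=0$ the extra hypothesis reads $b\geq2\gamma$, where $F(s)=(s-1)^{-2}+b(s-1)^{-1}+\cdots$, and the conclusion is that $F(s)>\zeta^2(s)$ for $s>1$.

Two special cases can be stated without Bessel functions. The first, $z=1$, characterizes the eta function.

\begin{corollary}\label{eta}
Let $\phi$ be completely monotone on $(0,\infty)$ with $\phi(\infty)=0$. Suppose that
\begin{equation*}
\phi(1/\alpha)-\phi(\alpha)=A(\alpha-\alpha^{-1})-B\log\alpha\qquad(\alpha>0),
\end{equation*}
where $A>0$ and $B\in\mathbb R$. Then $B\leq6A/\pi$ and
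\begin{equation*}
\phi(\alpha)\geq-\frac{12A}{\pi}\sum_{n=1}^\infty\log\left(1-e^{-2\pi n\alpha}\right)\qquad(\alpha>0).
\end{equation*}
If equality holds in the first inequality, or in the second for one $\alpha$, then it holds in the second for all $\alpha$.
\end{corollary}

The second special case is $z=3$. For a lattice $\Lambda$ with dual $\Lambda^*$, let $\zeta_\Lambda(s)$ be the continuation of $\sum_{v\in\Lambda\setminus\{0\}}|v|^{-2s}$.

\begin{corollary}\label{e8}
If $\Lambda\subset\mathbb R^8$ has covolume $1$ and is not isometric to $E_8$, then
\begin{equation*}
\zeta_\Lambda(s)+\zeta_{\Lambda^*}(s)-2\zeta_{E_8}(s)>0\qquad(s>3).
\end{equation*}
\end{corollary}

\textbf{Remark 2.} Corollary \ref{e8} is not new, since the work in \cite{ckmrv} treats $\Lambda$ and $\Lambda^*$ separately. It is included because it places $E_8$ in our family and because the present proof can be checked by hand.

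\textbf{Remark 3.} The usual way to prove an inequality like \eqref{ineq} is to construct an auxiliary function, starting from an interpolation formula of the type found by Radchenko and Viazovska \cite{rv}. Gerbelli-Gauthier and Venkatesh \cite{gv} have given a cohomological framework for such formulas. We use no interpolation. Instead we extend $S_\mu$ to an eigenfunction of the hyperbolic Laplacian. The extension need not be periodic, but positivity makes its normal derivative on one side of the modular triangle have a fixed sign, and this is an adequate substitute. The comparison with a reflected function is in the spirit of Alexandrov's reflection method, and the last step is in the spirit of Courant's nodal domain theorem.

Section \ref{prelim} fixes the geometry and proves a maximum principle. The reflection inequality is established in Section \ref{prop}, and the results stated above are proved in Section \ref{proofs}. Section \ref{cr} lists some questions that remain.

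\section{Preliminaries}\label{prelim}

We use the following facts from \cite{watson}. The function $x^\nu K_\nu(x)$ is positive and decreases to $0$. As $x\to0$, $K_\nu(x)$ is asymptotic to a positive multiple of $x^{-\nu}$ if $\nu>0$, and to $-\log x$ if $\nu=0$. Also $K_{1/2}(x)=\sqrt{\pi/(2x)}\,e^{-x}$, and for $\textup{Re}(s)>\nu$,
\begin{equation}\label{mellin}
4\int_0^\infty K_\nu(2\pi x)x^{s-1}\,dx
=\pi^{-s}\Gamma\left(\frac{s+\nu}{2}\right)\Gamma\left(\frac{s-\nu}{2}\right).
\end{equation}

Write $\tau=x+iy$ for a point of the upper half-plane $\mathbb H$, and let
\begin{equation*}
L:=y^2\nabla^2+\theta(1-\theta),\qquad \nabla^2=\partial_x^2+\partial_y^2 .
\end{equation*}
Solutions of $Lf=0$ are real-analytic. By uniqueness in the Cauchy problem, a solution on $\mathbb H$ that is even in $x$ and vanishes on the imaginary axis is identically zero. The operator $L$ commutes with the reflections
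\begin{equation*}
\tau\mapsto\tau^*:=1/\overline\tau,\qquad \tau\mapsto\tau':=1-\overline\tau .
\end{equation*}
Put
\begin{equation*}
Y_0:=\frac{y}{|\tau|^2},\qquad Y_1:=\frac{y}{|\tau-1|^2}.
\end{equation*}
The first reflection interchanges $y$ and $Y_0$ and fixes $Y_1$. The second interchanges $Y_0$ and $Y_1$ and fixes $y$. The powers of $y,Y_0,Y_1$ with exponent $\theta$ or $1-\theta$ are annihilated by $L$, and so is $\sqrt y\,K_\nu(2\pi ty)\cos(2\pi tx)$ for every $t>0$.

We work on the two closed subsets of $\mathbb H$ given by
\begin{equation*}
\Omega:=\{0\leq x\leq\tfrac12,\ |\tau|\geq1\}\ \subset\
T:=\{0\leq x\leq\tfrac12,\ |\tau-\tfrac12|\geq\tfrac12\}.
\end{equation*}
The set $\Omega$ has a cusp at $\infty$, and $T$ has cusps at $0$ and $\infty$. Denote the closed sides of $\Omega$ lying on $x=0$, $x=\frac12$ and $|\tau|=1$ by $\sa$, $\sbb$ and $\scc$ respectively. Let $\partial_n$ be the outward Euclidean normal derivative. Then
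\begin{equation}\label{normal}
\partial_n y=-y\quad\text{on }\scc .
\end{equation}
By symmetry, each of the positive solutions
\begin{equation}\label{barriers}
p_{\sa\sbb}:=y^\theta,\qquad p_{\sa\scc}:=y^\theta+Y_0^\theta,\qquad
p_{\sbb\scc}:=y^\theta+Y_0^\theta+Y_1^\theta
\end{equation}
has zero normal derivative on the two sides named in its subscript.

Components of sets such as $\{f>0\}$ are always taken inside $\Omega$ or $T$. They are relatively open and path connected.

\begin{lemma}\label{max}
Let $D$ be $\Omega$ or $T$. Let $f$ and $p>0$ be real solutions of $Lf=Lp=0$ on $\mathbb H$. There is no component $P$ of $\{\tau\in D:f(\tau)>0\}$ with both of the following properties:
\begin{enumerate}
\item[(a)] for each $\epsilon>0$ the set $\{\tau\in P:f\geq\epsilon p\}$ stays away from the cusps;
\item[(b)] $p\,\partial_nf-f\,\partial_np\leq0$ on $P\cap\partial D$, apart from the corners.
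\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $P$ is such a component, and put $\varphi=f/p$. Then
$\operatorname{div}(p^2\nabla\varphi)=p\nabla^2f-f\nabla^2p=0$.
Let $\psi=\max(\varphi-\epsilon,0)$ on $P$ and $\psi=0$ on $D\setminus P$. By (a), $\psi$ is Lipschitz with compact support. The divergence theorem and (b) give
\begin{equation*}
\iint_Dp^2|\nabla\psi|^2\,dx\,dy=\int_{\partial D}\psi\,(p\,\partial_nf-f\,\partial_np)\,|d\tau|\leq0 .
\end{equation*}
So $\psi$ is constant, and hence zero. For small $\epsilon$ this contradicts $f>0$ on $P$.
\end{proof}

We also need two standard facts of plane topology, applied to $\Omega\cup\{\infty\}$, which is a closed disc. First, two paths whose endpoints interlace on the boundary must meet. Second, two disjoint, connected, relatively open subsets of $\Omega$ cannot both meet all three sides. Indeed, a set that does so contains a tripod with one foot inside each side, and every component of the complement of the tripod misses a side.

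\section{Properties of the eigenfunction attached to an admissible measure}\label{prop}

In this section $\mu$ is admissible with defect $\kappa$. Define
\begin{equation*}
U(\tau)=U_\mu(\tau):=4\sqrt y\int_0^\infty K_\nu(2\pi ty)\cos(2\pi tx)\,d\mu(t).
\end{equation*}
The integral converges locally uniformly, so $LU=0$. Also $U$ is even in $x$, and $U(iy)=S_\mu(y)$. Since $\sqrt y=y^\theta y^\nu$ and $y^\nu K_\nu(2\pi ty)$ decreases to $0$, dominated convergence gives
\begin{equation}\label{decay}
|U(\tau)|\leq U(iy),\qquad U(iy)=o(y^\theta)\quad(y\to\infty).
\end{equation}
The right-hand side of \eqref{adm} equals $m(\alpha)-m(1/\alpha)$, where
\begin{equation*}
m(y):=\begin{cases}
\zeta^*(1+z)\,y^{1-\theta}+(\zeta^*(z)+\kappa/\theta)\,y^\theta,& z\neq0,1,\\
\sqrt y\,(\log y+\gamma-\log4\pi+2\kappa),& z=0,\\
\frac{\pi}{6}y+(\kappa-\frac12)\log y,& z=1.
\end{cases}
\end{equation*}

\begin{lemma}\label{inv}
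The function $u(\tau):=U(\tau)+m(y)$ satisfies $u(\tau^*)=u(\tau)$ on $\mathbb H$.
\end{lemma}

\begin{proof}
In every case $Lu$ is constant, so $u(\tau^*)-u(\tau)$ is annihilated by $L$. This difference is even in $x$, and it vanishes on the imaginary axis by \eqref{adm}.
\end{proof}

If $\mu$ is supported on the integers, then $U(\tau')=U(\tau)$. The next lemma shows that half of this identity holds for every admissible measure.

\begin{lemma}\label{reflect}
For $\tau\in\Omega$ we have $U(\tau)\geq U(\tau')$. In particular, $\partial_nU\leq0$ on $\sbb$.
\end{lemma}

\begin{proof}
Put $h(\tau):=U(\tau)-U(\tau')=u(\tau)-u(\tau')$. Then $Lh=0$, and $h=0$ on $x=\frac12$.

\emph{Step 1: the boundary values of $h$ on $T$.} On the imaginary axis $h$ equals
\begin{equation*}
g(y):=U(iy)-U(1+iy)=8\sqrt y\int_0^\infty K_\nu(2\pi ty)\sin^2(\pi t)\,d\mu(t).
\end{equation*}
Hence
\begin{equation}\label{mono}
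g\geq0,\qquad y^{-\theta}g(y)\ \text{is non-increasing.}
\end{equation}
On the circular side of $T$ we have $|\tau|^2=x$, $Y_0\geq1$ and $Y_1=1/Y_0$. It follows that $\tau^*=1+iY_0$ and $(\tau')^*=1+i/Y_0$. Now $u(1+iy)=u(iy)-g(y)$ and $u(iy)=u(i/y)$. So Lemma \ref{inv} gives, on this side,
\begin{equation}\label{circle}
h(\tau)=u(1+iY_0)-u(1+i/Y_0)=g(1/Y_0)-g(Y_0).
\end{equation}

Next consider the cusps, and put $p=y^{1-\theta}+Y_0^{1-\theta}$. Since $\theta\leq1-\theta$, \eqref{decay} gives $h=o(p)$ at $\infty$. As $\tau\to0$ in $T$ we have $x\leq2y^2$, so $Y_0=y^{-1}(1+O(y^2))$. By \eqref{decay} and Lemma \ref{inv},
\begin{equation*}
h(\tau)\geq U(\tau)-U(iy)=U(\tau^*)-U(i/y)+m(Y_0)-m(1/y)=o(Y_0^{1-\theta}).
\end{equation*}
Thus
\begin{equation}\label{cusps}
\liminf h/p\geq0\quad\text{at both cusps of }T.
\end{equation}

\emph{Step 2: the case $z\geq1$.} Here $\theta\leq0$, so $g$ is non-increasing by \eqref{mono}. Then \eqref{circle} shows that $h\geq0$ on all of $\partial T$. By \eqref{cusps} and Lemma \ref{max} with $f=-h$, we get $h\geq0$ on $T$.

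\emph{Step 3: the case $0\leq z<1$.} Now $0<\theta\leq\frac12$, and \eqref{circle} may be negative. Put
\begin{equation*}
H:=h+g(1)\left(Y_0^\theta-Y_1^\theta\right).
\end{equation*}
The added term is annihilated by $L$ and is non-negative on $T$. By \eqref{mono}, $g(1/Y)\geq g(1)Y^{-\theta}$ and $g(Y)\leq g(1)Y^\theta$ for $Y\geq1$. Hence $H\geq0$ on $\partial T$, and Lemma \ref{max} gives $H\geq0$ on $T$ as before. Consequently
\begin{equation*}
\nabla^2H=-\theta(1-\theta)y^{-2}H\leq0\quad\text{on }T .
\end{equation*}
For $0<y\leq1$ we also have
\begin{equation}\label{axis}
H(iy)\geq g(1)\left(y^\theta+y^{-\theta}-\Bigl(\frac{y}{1+y^2}\Bigr)^{\theta}\right)
\geq g(1)(2-2^{-\theta})\geq\tfrac52\theta g(1).
\end{equation}
The last inequality holds at $\theta=0$ and $\theta=\frac12$, and between them by concavity.

We bound $H$ from below by an explicit harmonic function. Put $\delta=\frac12-x$ and
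\begin{equation*}
\omega_\eta(\tau):=\frac1\pi\arg\left(1+e^{2\pi(\eta-y)}e^{2\pi i\delta}\right)\in[0,2\delta].
\end{equation*}
This function is harmonic for $0<x<\frac12$. It vanishes on $x=\frac12$ and equals $\delta$ on $y=\eta$. On $x=0$ it equals $1$ below $i\eta$ and $0$ above $i\eta$. Consider the half-strip $0\leq x\leq\frac12$, $y\geq\frac12$, which lies in $T$. On its boundary the bounded function $\omega_1-2\omega_{1/2}$ equals $1$ between $i/2$ and $i$, and is at most $0$ elsewhere. Since $H$ is non-negative and superharmonic, \eqref{axis} and the maximum principle, with the exceptional boundary points $i/2$, $i$ and $\infty$, give
\begin{equation}\label{lower}
H\geq\tfrac52\theta g(1)\,(\omega_1-2\omega_{1/2})\quad\text{in the half-strip.}
\end{equation}

For $0<r\leq1$ and $0\leq\varphi<\pi$ we have
\begin{equation*}
\arg(1+re^{i\varphi})\leq\frac{r\varphi}{1+r},\qquad
\arg(1+r^{-1}e^{i\varphi})=\varphi-\arg(1+re^{i\varphi})\geq\frac{\varphi}{1+r}.
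\end{equation*}
The first inequality holds because the derivative of its left side is $1-\textup{Re}\,(1+re^{i\varphi})^{-1}\leq r/(1+r)$. Let $\tau\in\scc$, $\tau\neq i$, and put $r=e^{-2\pi(1-y)}$. As $\sqrt3/2\leq y\leq1$, we have $\frac25\leq r\leq1$. Using $4e^{-\pi}<0.18$, we find
\begin{equation*}
\omega_1-2\omega_{1/2}\geq\delta\left(\frac{2}{1+r}-\frac{4e^{-\pi}}{r}\right)
\geq\delta\left(\frac{3-r}{2}-\frac{0.18}{r}\right)\geq\frac45\,\delta .
\end{equation*}
Here the last bracket is concave in $r$, with values $0.85$ and $0.82$ at the endpoints. So \eqref{lower} gives $H\geq2\theta\delta g(1)$ on $\scc\setminus\{i\}$. On the other hand, $|\tau-1|^2=1+2\delta$ on $\scc$, so that
\begin{equation*}
Y_0^\theta-Y_1^\theta=y^\theta\left(1-(1+2\delta)^{-\theta}\right)\leq2\theta\delta .
\end{equation*}
Therefore $h\geq0$ on $\scc$. We also know that $h=g\geq0$ on $\sa$, that $h=0$ on $\sbb$, and that $h=o(y^\theta)$ at $\infty$. Lemma \ref{max} with $f=-h$ and $p=y^\theta$ yields $h\geq0$ on $\Omega$.

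In both cases the assertion about $\partial_nU$ follows on differentiating $h$ at $x=\frac12$.
\end{proof}

\section{Universal optimality and a converse of the Ramanujan--Guinand formula}\label{proofs}

Until the end of the proof of Theorem \ref{main}, $\mu\neq\mu_z$ is admissible with defect $\kappa$. Put
\begin{equation*}
W(\tau):=U_\mu(\tau)-U_{\mu_z}(\tau).
\end{equation*}
Then \eqref{ineq} says that $W(i\alpha)>0$. The function $U_{\mu_z}$ is invariant under $\tau\mapsto\tau'$. By Lemma \ref{inv} for $\mu$ and $\mu_z$, the function $W+\kappa y^\theta/\theta$ is invariant under $\tau\mapsto\tau^*$, where $y^\theta/\theta$ is to be replaced by $\log y$ if $\theta=0$. Together with \eqref{normal}, \eqref{decay} and Lemma \ref{reflect}, this gives
\begin{equation}\label{bvp}
\begin{gathered}
LW=0,\qquad W=o(y^\theta)\ \text{ as }y\to\infty,\\
\partial_nW=0\ \text{ on }\sa,\qquad \partial_nW\leq0\ \text{ on }\sbb,\qquad
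\partial_nW=\kappa y^\theta\ \text{ on }\scc .
\end{gathered}
\end{equation}

\begin{lemma}\label{fejer}
For each $y\geq1$ there is an $x\in[0,\frac12]$ with $W(x+iy)>0$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{reflect} and evenness, $W(x+iy)\leq0$ for $|x|\leq1$. But $\sin\pi t$ vanishes on the support of $\mu_z$, so
\begin{equation*}
\int_{-1}^1(1-|x|)W(x+iy)\,dx
=4\sqrt y\int_0^\infty K_\nu(2\pi ty)\left(\frac{\sin\pi t}{\pi t}\right)^2d\mu(t)\geq0 .
\end{equation*}
Hence $W(x+iy)=0$ for $|x|\leq1$, and then for all $x$ by analyticity. The finite measure $K_\nu(2\pi ty)\,d(\mu-\mu_z)(t)$ thus has zero cosine transform, and so $\mu=\mu_z$.
\end{proof}

\begin{lemma}\label{defect}
If $z\geq1$, then $\kappa>0$.
\end{lemma}

\begin{proof}
Suppose that $\kappa\leq0$. By Lemma \ref{fejer}, $\{W>0\}$ has a component $P$ in $\Omega$. Take $p=y^\theta$. Since $\theta\leq0$, on $P\cap\scc$ we have
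\begin{equation*}
p\,\partial_nW-W\partial_np=\kappa y^{2\theta}+\theta y^\theta W\leq0 .
\end{equation*}
By \eqref{bvp} the same expression is at most $0$ on $\sa$ and $\sbb$, and $W=o(p)$. This contradicts Lemma \ref{max}.
\end{proof}

The next lemma shows that the positive and negative regions must reach different sides of $\Omega$. The parameter $\epsilon$ serves only to make \eqref{ineq} strict.

\begin{lemma}\label{nodal}
Let $\epsilon\geq0$ and $f:=W-\epsilon y^\theta$. If $z\geq1$, assume that $\kappa+\theta\epsilon\geq0$. Then, in $\Omega$,
\begin{enumerate}
\item[(i)] every component of $\{f>0\}$ meets $\scc$;
\item[(ii)] every component of $\{f<0\}$ that meets $\sa$ also meets $\sbb$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f$ satisfies the boundary conditions in \eqref{bvp} with $\kappa+\theta\epsilon$ in place of $\kappa$, and $f/y^\theta\to-\epsilon$ at the cusp. So (i) follows from Lemma \ref{max} with $p=p_{\sa\sbb}$.

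For (ii), let $N$ be a component of $\{f<0\}$ that meets $\sa$ but not $\sbb$. We apply Lemma \ref{max} to $-f$ and $p_{\sa\scc}$. If $\epsilon=0$, condition (a) follows from \eqref{bvp}. If $\epsilon>0$, then $f<0$ on a connected neighbourhood of the cusp. That neighbourhood meets $\sbb$, so $N$ is bounded and (a) again holds. Condition (b) must therefore fail. This means that $N$ meets $\scc$ and that $\kappa+\theta\epsilon<0$. By our assumption $z<1$, so $\theta>0$ and $\kappa<0$.

Now consider
\begin{equation*}
v:=W+\frac\kappa\theta\,y^\theta=f+\frac{\kappa+\theta\epsilon}{\theta}\,y^\theta<f .
\end{equation*}
It satisfies $Lv=0$, with $\partial_nv=0$ on $\sa\cup\scc$ and $\partial_nv\leq0$ on $\sbb$. Moreover $v\to-\infty$ at the cusp. Let $N'$ be the component of $\{v<0\}$ that contains $N$. If $N'$ missed $\sbb$, it would be bounded, and Lemma \ref{max} for $-v$ and $p_{\sa\scc}$ would give a contradiction. Hence $N'$ meets all three sides.

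It follows that any component of $\{v>0\}$ misses a side. Such a component is also bounded, so it is excluded by Lemma \ref{max} with the appropriate function from \eqref{barriers}. Thus $v\leq0$ on $\Omega$, and so $\nabla^2v=-\theta(1-\theta)y^{-2}v\geq0$. Choose $M<\max_\Omega v$ and put $\psi=\max(v-M,0)$. This function is non-zero and has compact support. However,
\begin{equation*}
\iint_\Omega|\nabla\psi|^2\,dx\,dy
=\int_{\partial\Omega}\psi\,\partial_nv\,|d\tau|-\iint_\Omega\psi\,\nabla^2v\,dx\,dy\leq0,
\end{equation*}
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Let $\alpha\geq1$, and suppose first that $W(i\alpha)<0$. By Lemma \ref{defect} we may use Lemma \ref{nodal} with $\epsilon=0$. It gives a path $\mathcal C$ in $\Omega$ from $\sa$ to $\sbb$ on which $W<0$. By Lemma \ref{fejer} there is a point $\tau_0\in\Omega$, higher than every point of $\mathcal C$, with $W(\tau_0)>0$. By Lemma \ref{nodal}(i), $\tau_0$ is joined to $\scc$ by a path on which $W>0$. This path and the vertical ray above $\tau_0$ connect $\scc$ to the cusp without meeting $\mathcal C$, which is impossible. Hence $W\geq0$ on $\sa$.

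Suppose next that $W(i\alpha)=0$. Since $W$ is even in $x$ and not identically zero, its zeros on the imaginary axis are isolated. So $W(i\beta)>0$ for some $\beta>\alpha$. For small $\epsilon>0$, the function $f=W-\epsilon y^\theta$ satisfies the hypothesis of Lemma \ref{nodal}, and $f(i\alpha)<0<f(i\beta)$. We obtain a path from $i\alpha$ to $\sbb$ on which $f<0$, and a path from $i\beta$ to $\scc$ on which $f>0$. Their endpoints interlace, so they meet. This contradiction proves (i).

Finally, \eqref{rg} and \eqref{adm} give
\begin{equation}\label{wfe}
W(i/\alpha)=W(i\alpha)+\kappa\,\ell(\alpha),
\end{equation}
and $\ell(\alpha)\geq0$ for $\alpha\geq1$. So \eqref{ineq} holds for all $\alpha>0$ when $\kappa\geq0$. With Lemma \ref{defect}, this proves (ii) and one half of (iii). If $z<1$ and $\kappa<0$, then $\ell(\alpha)\sim\alpha^\theta/\theta$ while $W(i\alpha)=o(\alpha^\theta)$. Hence $W(i/\alpha)<0$ for large $\alpha$, which is the other half.
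\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{unique}}]
The solutions in question are the admissible measures of defect $0$. For $z\geq1$, Theorem \ref{main}(ii) shows that $\mu_z$ is the only one.

Let $0\leq z<1$ and $\kappa\in\mathbb R$, and form $m$ as in Section \ref{prop}. Since $\nu<\frac12$, \eqref{mellin} is valid at $s=1\pm\nu$. For $z>0$ it shows that the measures $t^{\nu}dt$ and $t^{-\nu}dt$ have $S_\mu(\alpha)$ equal to positive multiples of $\alpha^{\theta-1}$ and $\alpha^{-\theta}$. For $z=0$, the measures $dt$ and $\log t\,dt$ give $\alpha^{-1/2}$ and $\alpha^{-1/2}(\textup{const}-\log\alpha)$. Hence there are $c_1>0$ and $c_2\in\mathbb R$ such that
\begin{equation*}
\rho(t):=c_1t^\nu+c_2t^{-\nu}\quad(z>0),\qquad \rho(t):=c_1\log t+c_2\quad(z=0)
\end{equation*}
satisfies $4\sqrt\alpha\int_0^\infty K_\nu(2\pi\alpha t)\rho(t)\,dt=m(1/\alpha)$. The signed measure $\rho(t)\,dt$ therefore obeys \eqref{adm}.

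The convergent integral $\sqrt\alpha\int_0^\infty K_\nu(2\pi\alpha t)K_\nu(2\pi t)\,dt$ is invariant under $\alpha\mapsto1/\alpha$, by a change of variable. So $(\rho(t)+MK_\nu(2\pi t))\,dt$ obeys \eqref{adm} for every $M$. We have $\rho(t)>0$ for large $t$, and $\rho(t)=O(K_\nu(2\pi t))$ as $t\to0$. Thus this measure is non-negative when $M$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{dirichlet}}]
Let $\mu=\sum a_n\delta_{\lambda_n}$ and $W(i\alpha)=S_\mu(\alpha)-S_z(\alpha)$. We have $(s-\nu)(s+\nu-1)=(s-\frac12)^2-\theta^2$. By the symmetry of $G$ there is a real $\kappa$ for which
\begin{equation*}
G(s)-\frac{2\kappa}{(s-\frac12)^2-\theta^2}
\end{equation*}
is entire. When $z<1$, the residue of $G$ at $1-\nu$ is $\kappa/\theta$, so $\kappa\geq0$ by hypothesis. For large $c$, \eqref{mellin} gives
\begin{equation*}
W(i\alpha)=\frac{1}{2\pi i}\int_{c-i\infty}^{c+i\infty}G(s)\alpha^{\frac12-s}\,ds .
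\end{equation*}
By Stirling's formula and the Phragm\'en--Lindel\"of principle, $G$ decays rapidly in vertical strips. Moving the line to $\textup{Re}(s)=1-c$ and using $G(s)=G(1-s)$ yields \eqref{wfe}. Thus $\mu$ is admissible with defect $\kappa$, and $\mu\neq\mu_z$. If $z\geq1$, then $\kappa>0$ by Theorem \ref{main}, so $G$ has a pole at $\nu$.

As $\lambda_1>0$, the function $W(i\alpha)$ decays exponentially. Splitting its Mellin transform at $\alpha=1$ and applying \eqref{wfe}, we obtain
\begin{equation*}
G(s)=\frac{2\kappa}{(s-\frac12)^2-\theta^2}
+\int_1^\infty W(i\alpha)\left(\alpha^{s-\frac12}+\alpha^{\frac12-s}\right)\frac{d\alpha}{\alpha}.
\end{equation*}
For real $s>\frac12+|\theta|=\max(\nu,1-\nu)$, the first term is non-negative and the second is positive by Theorem \ref{main}(i). The gamma factors are positive in this range, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{eta}}]
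After multiplying $\phi$ by a constant we may assume that $A=\pi/12$. By Bernstein's theorem, $\phi(\alpha)=\int_0^\infty t^{-1/2}e^{-2\pi\alpha t}\,d\mu(t)$ for a non-negative measure $\mu$ on $(0,\infty)$. With $z=1$ we have $S_\mu=2\phi$, so $\mu$ is admissible with defect $\frac12-B$. Also
\begin{equation*}
S_1(\alpha)=2\sum_{n=1}^\infty\sigma_{-1}(n)e^{-2\pi n\alpha}
=-2\sum_{n=1}^\infty\log\left(1-e^{-2\pi n\alpha}\right).
\end{equation*}
Now apply Theorem \ref{main}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{e8}}]
Recall that $\zeta_{E_8}(s)=240\cdot2^{-s}\zeta(s)\zeta(s-3)$. Take $z=3$, and define $F$ by
\begin{equation*}
F\left(s-\tfrac32\right)=\frac{2^s}{480}\bigl(\zeta_\Lambda(s)+\zeta_{\Lambda^*}(s)\bigr).
\end{equation*}
By the duplication formula, $(s-1)(s-3)G(s-\frac32)$ is a positive constant times
\begin{equation*}
\pi^{-s}\Gamma(s)\bigl(\zeta_\Lambda(s)+\zeta_{\Lambda^*}(s)-2\zeta_{E_8}(s)\bigr).
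\end{equation*}
By Epstein's functional equation this is invariant under $s\mapsto4-s$. It is entire of finite order, since the poles at $0$ and $4$ cancel. If it vanishes identically, then $\Lambda$ is an even lattice of covolume $1$, and hence is isometric to $E_8$. Otherwise Theorem \ref{dirichlet} applies.
\end{proof}

\section{Concluding remarks and further possible work}\label{cr}

We have treated transformations with the same measure on both sides. Theorem \ref{unique} extends to two measures. Suppose that $z\geq1$ and that $S_{\mu}(1/\alpha)-S_{\tilde\mu}(\alpha)=R_z(\alpha)$ with $\mu,\tilde\mu\geq0$. Then $(\mu+\tilde\mu)/2$ is admissible with defect $0$, so it equals $\mu_z$, and both measures are supported on the integers. The function $U_\mu-U_{\tilde\mu}$ then changes sign under $\tau\mapsto-1/(\tau+1)$. This map has order $3$, so $\mu=\tilde\mu=\mu_z$.

For the inequality \eqref{ineq}, however, our argument controls only the average of a reciprocal pair. It would be interesting to find the values of $z$ for which each member satisfies it separately. At $z=3$, a proof of this by the present method would give a new approach to Viazovska's theorem.

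The measures of negative defect that we constructed for $z<1$ have mass arbitrarily close to $0$. We have not determined whether a Dirichlet series can have negative defect, that is, whether the condition on the residue in Theorem \ref{dirichlet} can be dropped. One may also ask for which $w$ the inequality \eqref{ineq} survives when $K_{z/2}$ is replaced by the function $K_{z/2,w}$ of \cite{dkm}, and whether the Leech lattice lies in a continuous family like the one through $E_8$.

\end{document}
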